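# The Frenkel–Mukhin algorithm: optimal counterexamples and a correction for all real modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakai and Nakanishi showed that the Frenkel–Mukhin algorithm for $q$-characters fails on a monomial of degree three in type $C_3$. We determine the least degree of a counterexample for every simple Lie algebra. It is two in types $D_n$ ($n\ge5$), $E$ and $F_4$. Outside type $F_4$ we classify all counterexamples of degree two. We also prove, in all types, that the algorithm never returns a wrong answer on a real simple module, and we give an elementary corrected algorithm that computes the $q$-character of every real simple module.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra with Dynkin nodes $I$, and let $q\in\mathbb C^\times$ not be a root of unity. We follow the conventions of [FM]; in particular $q_i=q^{r_i}$. A monomial $n=\prod Y_{i,a}^{u_{i,a}(n)}$ is *$i$-dominant* if $u_{i,a}(n)\ge0$ for all $a\in\mathbb C^\times$, and *dominant* if this holds for all $i$.

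A dominant monomial $m$ has *degree* $\sum u_{i,a}(m)$. It labels a simple $U_q(\hat{\mathfrak g})$-module $L(m)$, whose $q$-character we denote by $\chi_m$. The module is *special* if $m$ is the only dominant monomial of $\chi_m$, and *real* if $L(m)\otimes L(m)$ is simple.

Frenkel and Mukhin conjectured that their algorithm (recalled in §2) never fails, stops, and returns $\chi_m$ [FM, Conjecture 5.8].

### Known results

The conjecture holds for special modules, including the fundamental ones [FM, Theorem 5.9]. Nakai and Nakanishi [NN] gave counterexamples in types $C_3$ and $D_4$. Hernandez and Leclerc [HL1, Example 5.6] gave the counterexample $Y_{1,1}^2Y_{2,q^3}$ in type $A_2$. All of these have degree three, and I know of no earlier counterexample of degree two.

There are other ways to compute $\chi_m$.

* Nakajima's Kazhdan–Lusztig algorithm works in types $ADE$ [N2]. Its extension by Hernandez [H1] is proved in type $B$ [FHOO] and type $C$ [FQ]. To my knowledge it remains conjectural in types $F_4$ and $G_2$.
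* Modules corresponding to cluster monomials are real and can be computed by mutations [HL2, KKOP]. That all real modules arise this way is a conjecture; see [Sa] for recent progress.
* Neguț [Ne] expresses the coefficients of $\chi_m$ as dimensions of spaces built from shuffle algebras.

### New results

**Theorem 1.** *The Frenkel–Mukhin conjecture is false for every $\mathfrak g\neq\mathfrak{sl}_2$. The least degree of a counterexample is*

* *$2$ in types $D_n$ $(n\ge5)$, $E_6$, $E_7$, $E_8$, $F_4$;*
* *$3$ in types $A_n$, $B_n$, $C_n$ $(n\ge2)$, $D_4$, $G_2$.*

*In each case the algorithm fails on a monomial of that degree.*

Write $l\sim j$ for adjacent nodes. In types $ADE$ define $c_{il}(s)=0$ for $s\le0$, $c_{il}(1)=\delta_{il}$, and
$$c_{il}(s+1)=\max\Big\{0,\ \sum_{l'\sim l}c_{il'}(s)-c_{il}(s-1)\Big\}\qquad(s\ge1).$$

**Theorem 2.** *Let $\mathfrak g$ not be of type $F_4$, and let $m$ have degree two. The algorithm fails if $\mathfrak g$ is simply laced and $m=Y_{i,a}Y_{j,aq^k}$ with*
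$$c_{ij}(k-1)\ge2\quad\text{and}\quad c_{il}(k-2)\ge2\ \text{ for some }l\sim j.\tag{1}$$
*In all other cases it returns $\chi_m$.*

To state the correction, recall that
$$A_{i,a}=Y_{i,aq_i^{-1}}Y_{i,aq_i}\prod_{j\sim i}\ \prod_{t=1}^{-C_{ji}}Y^{-1}_{j,aq^{C_{ji}+2t-1}}.$$
These monomials are algebraically independent. Put $A^{-v}=\prod A_{i,a}^{-v_{i,a}}$, and write $n\le m$ if $n=mA^{-v}$ with $v\ge0$. Define
$$e_{i,a}(n)=u_{i,aq_i^{-1}}(n)-u_{i,aq_i}(n),\qquad \langle v,m\rangle=\sum_{i,a} v_{i,a}\,e_{i,a}(m).$$
Let $X[n]$ be the coefficient of $n$ in a Laurent polynomial $X$. For dominant $m$ put
$$E(m)=\prod_{i,a}(\chi_{Y_{i,a}})^{u_{i,a}(m)}.$$
Each factor is computed by the original algorithm.

Let $\iota$ be the ring automorphism $Y_{i,a}\mapsto Y_{\bar i,aq^{\kappa}}^{-1}$, where $\kappa=r^\vee h^\vee$ and $\alpha_{\bar i}=-w_0\alpha_i$. For dominant $n=mA^{-v}<m$ define the *test monomial*
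$$n^\sharp=\begin{cases}n&\text{if }\langle v,m\rangle\le0,\\ \iota(n)&\text{if }\langle v,m\rangle>0.\end{cases}$$

**Corrected algorithm.** Start with $X=E(m)$. Run through the finitely many dominant weights $\lambda<\operatorname{wt}m$, taking larger weights first. For each dominant $n<m$ of weight $\lambda$ with $X[n^\sharp]\ne0$, replace $X$ by $X-X[n^\sharp]\,E(n)$.

**Theorem 3.** *Let $\mathfrak g$ be arbitrary and let $L(m)$ be real.*

(a) *Let $n=mA^{-v}<m$. If $n$ occurs in $\chi_m$, then $\langle v,m\rangle>0$. If $\iota(n)$ occurs in $\chi_m$, then $\langle v,m\rangle<0$.*

(b) *The corrected algorithm returns $\chi_m$.*

(c) *The original algorithm either fails, or stops and returns $\chi_m$.*

Theorem 3 uses no $t$-deformation, and it does not assume that $L(m)$ is a cluster monomial.

The weak inequality $\langle v,m\rangle\ge0$ in (a) also follows from a bound on pole orders of $R$-matrices due to Cao, Fujita and Murakami [CFM, Theorem 5.29]. Strictness is essential for (b) and (c). The idea of controlling an element from both its highest and its lowest term appears in Qin's work on cluster algebras [Qi].

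## 2. Preliminaries

For $i$-dominant $p$, take the simple $U_{q_i}(\widehat{\mathfrak{sl}}_2)$-module whose highest monomial is the $i$-part of $p$. Write its $q$-character as that monomial times a polynomial in the $A_a^{-1}$. Let $\varphi_i(p)$ be $p$ times the same polynomial in the $A_{i,a}^{-1}$.

Call a Laurent polynomial $X$ *$\mathfrak{sl}_2$-positive* if for every $i$
$$X=\sum_p\lambda_i(p)\,\varphi_i(p),\qquad\lambda_i(p)\in\mathbb Z_{\ge0}.$$
We put $\lambda_i(p)=0$ if $p$ is not $i$-dominant. By triangularity, $\lambda_i(p)$ is determined by the coefficients $X[p']$ with $p'\ge p$.

We use the following published facts.

**(Q1)** [FR], [FM, Proposition 2.4 and Theorem 4.1]. The $q$-character is an injective ring homomorphism on the Grothendieck ring; call its image $\mathcal R$. The coefficient of $n$ in $\chi_q(V)$ is the dimension of the corresponding joint generalized eigenspace $V_n$ of the Drinfeld generators $k_i$, $h_{i,t}$ $(t>0)$. We have $\chi_m=m+(\text{monomials}<m)$.

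Consequently the $E(n)$ form a basis of $\mathcal R$. Every element of $\mathcal R$ of the form $m+(\text{monomials}<m)$ equals $E(m)+\sum_{n<m}c_nE(n)$.

**(Q2)** [FM, §§3 and 5]. Every $q$-character is $\mathfrak{sl}_2$-positive, and every $\mathfrak{sl}_2$-positive polynomial lies in $\mathcal R$.

**(Q3)** [FM, §6]. The unique monomial of lowest weight in $\chi_m$ is $\iota(m)$. Its coefficient is $1$.

**(Q4)** [H3, §4]. Pull-back by the involutive automorphism $x^\pm_{i,t}\mapsto x^\mp_{i,-t}$, $h_{i,t}\mapsto-h_{i,-t}$, $k_i\mapsto k_i^{-1}$ acts on $q$-characters by $\sigma:Y_{i,a}\mapsto Y_{i,a^{-1}}^{-1}$.

### The algorithm

The algorithm assigns a coefficient $s(n)$ and colours $s_i(n)$ to each $n\le m$. Its rules ([FM, §5.5], [NN, §2]) amount to the following recursion, as in [HL1, §5]. Put $s(m)=1$ and $s_i(m)=0$. For $n<m$ put
$$s_i(n)=\sum_{p>n,\ p\ i\text{-dominant}}\big(s(p)-s_i(p)\big)\,\varphi_i(p)[n],\qquad s(n)=\max_i s_i(n).$$
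The algorithm *fails* if $s(n)>s_i(n)$ for some $i$ and some $n$ that is not $i$-dominant. Otherwise its output is $\sum s(n)\,n$.

The next two lemmas are standard arguments. The second is essentially the proof of [FM, Theorem 5.9].

**Lemma 4.** *If the algorithm does not fail, then it stops, and its output is $\mathfrak{sl}_2$-positive with $\lambda_i=s-s_i$.*

*Proof.* By induction, each weight carries finitely many monomials with $s(n)>0$. Since there is no failure, $\sum s(n)n=\sum(s(p)-s_i(p))\varphi_i(p)$ as formal sums, for every $i$. The set of weights of $\varphi_i(p)$ is stable under the $i$th simple reflection. So the set of weights that occur is Weyl group invariant and bounded above by $\operatorname{wt}m$. It is therefore finite. ∎

**Lemma 5.** *Let $\lambda_i$ be the coefficients belonging to $\chi_m$. If $\min_i\lambda_i(n)=0$ for every dominant $n<m$, then the algorithm returns $\chi_m$.*

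*Proof.* For non-dominant $n$ the equality $\min_i\lambda_i(n)=0$ is automatic. Suppose that $s(p)-s_i(p)=\lambda_i(p)$ for all $p>n$ and all $i$. Then $\chi_m[n]=s_i(n)+\lambda_i(n)$ for all $i$. Hence $s(n)=\chi_m[n]$ and $s(n)-s_i(n)=\lambda_i(n)$. In particular there is no failure at $n$. Conclude by descending induction. ∎

## 3. Real modules

Let $V=L(m)$ and $V'=L(m')$ have highest weight vectors $\xi$ and $\xi'$. Let $V(\zeta)$ be the spectral twist of $V$. The normalized $R$-matrix is an intertwiner
$$\check R(\zeta):V(\zeta)\otimes V'\to V'\otimes V(\zeta),\qquad \xi\otimes\xi'\mapsto\xi'\otimes\xi,$$
which is rational in $\zeta$ [EFK, §9.5]. Define an operator $B(\zeta)$ on $V$ by
$$\check R(\zeta)(x\otimes\xi')=\xi'\otimes B(\zeta)x+(\text{terms whose first factor has lower weight}).$$

Then $B(\zeta)$ preserves each $V_n$. For $n=mA^{-v}$, its only eigenvalue on $V_n$ is
$$\prod_{i,a,b}\left(q_i\,\frac{1-\zeta ab^{-1}q_i^{-1}}{1-\zeta ab^{-1}q_i}\right)^{v_{i,a}\,u_{i,b}(m')}.$$
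For fundamental $V'$ this is [FM, Lemma 2.6], and the same proof applies in general. Indeed, in the factorization $\mathscr R^+\mathscr R^0\mathscr R^-T$ of the universal $R$-matrix, $\mathscr R^-$ fixes $V\otimes\xi'$, and $\mathscr R^+-1$ lowers the weight in $V'$. So only $\mathscr R^0T$ contributes to $B(\zeta)$, and its eigenvalues are multiplicative in $m'$. Thus, if $V_n\ne0$,
$$\operatorname{ord}_{\zeta=1}\operatorname{tr}\big(B(\zeta)|_{V_n}\big)=\langle v,m'\rangle.\tag{2}$$

### Proof of Theorem 3(a)

Take $V'=V$. The leading Laurent coefficient of $\check R(\zeta)$ at $\zeta=1$ is a nonzero endomorphism of the simple module $V\otimes V$, so it is a nonzero scalar. Since $\check R(\zeta)$ fixes $\xi\otimes\xi$, it follows that $\check R$ is regular at $1$ and $\check R(1)=\mathrm{id}$.

Hence $B(\zeta)$ is regular at $1$, and $B(1)x=0$ whenever $x$ has weight less than $\operatorname{wt}m$. By (2), $\langle v,m\rangle>0$ for every $n=mA^{-v}<m$ occurring in $\chi_m$.

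For the second assertion put $\omega=\sigma\iota$. Then
$$\omega(Y_{i,a})=Y_{\bar i,a^{-1}q^{-\kappa}},\qquad\omega(A_{i,a})=A_{\bar i,a^{-1}q^{-\kappa}}.$$
By (Q3) and (Q4), $\sigma(\chi_p)=\chi_{\omega p}$ for every dominant $p$. Reality of $L(m)$ means $\chi_m^2=\chi_{m^2}$, so $L(\omega m)$ is also real.

If $\iota(n)$ occurs in $\chi_m$, then $\omega n=(\omega m)A^{-v'}$ occurs in $\chi_{\omega m}$, where $A^{-v'}=\omega(A^{-v})$. By the first assertion, $\langle v',\omega m\rangle>0$. Since $\omega$ inverts spectral parameters, $\langle v',\omega m\rangle=-\langle v,m\rangle$. ∎

### Proof of Theorem 3(b) and (c)

**Lemma 6.** *Let $p,p'$ be dominant. Then $E(p)[p]=E(p)[\iota p]=1$. If $p'\ne p$ and $p$ or $\iota p$ occurs in $E(p')$, then $\operatorname{wt}p'>\operatorname{wt}p$.*

*Proof.* The weights of $E(p')$ lie between $w_0\operatorname{wt}p'$ and $\operatorname{wt}p'$. These two weights are carried only by $\iota p'$ and $p'$, each with coefficient $1$. Finally $\operatorname{wt}\iota p=w_0\operatorname{wt}p$. ∎

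*Proof of (b).* By Lemma 6, each step of the corrected algorithm removes $n^\sharp$, and changes the coefficient of another test monomial $p^\sharp$ only if $\operatorname{wt}p<\operatorname{wt}n$. So the algorithm stops, and its output $X$ contains no test monomial. By (a), neither does $\chi_m$.

By (Q1), $\chi_m-X=\sum_{p<m}c_pE(p)$. If this is nonzero, choose $p$ of maximal weight with $c_p\ne0$. Lemma 6 gives $c_p=(\chi_m-X)[p^\sharp]=0$, a contradiction. ∎

*Proof of (c).* Suppose the original algorithm does not fail, and let $X$ be its output. By Lemma 4, (Q1) and (Q2), $\chi_m-X=\sum_{p<m}c_pE(p)$. Suppose this is nonzero, and choose $p$ of maximal weight with $c_p\neq0$. By Lemma 6,
$$\chi_m[p]=X[p]+c_p,\qquad \chi_m[\iota p]=X[\iota p]+c_p.$$
The polynomials $\chi_m$ and $X$ agree on all monomials $p'>p$, so they have the same coefficients $\lambda_i(p')$ there. Since $\chi_m$ is $\mathfrak{sl}_2$-positive, $\chi_m[p]\ge s_i(p)$ for all $i$. Hence $\chi_m[p]\ge X[p]$, and so $c_p>0$.

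The coefficients of $X$ are nonnegative. Therefore both $p$ and $\iota p$ occur in $\chi_m$, which contradicts (a). ∎

### A multiplicity bound

We need one more consequence of (2). It does not assume reality.

**Lemma 7.** *Suppose $n=mA^{-v}$ occurs in $\chi_m$ and $\langle v,m'\rangle<0$. Put $N=nm'$. Then $\chi_{mm'}[N]<(\chi_m\chi_{m'})[N]$.*

*Proof.* Let $\mathcal O=\mathbb C[[\zeta-1]]$, and let $\Lambda$ be the module $V(\zeta)\otimes V'$ over $\mathcal O$. Let $M\subset\Lambda$ be generated over $U_q(\hat{\mathfrak g})\otimes\mathcal O$ by $\xi\otimes\xi'$. Since $\check R$ is an intertwiner, it is regular at $\zeta=1$ on $M$.

The image $\bar M$ of $M$ in $V\otimes V'$ has $L(mm')$ as a quotient. If the lemma were false, $\bar M$ would therefore contain $(V\otimes V')_N$.

The $k_i$ and $h_{i,t}$ $(t>0)$ generate a finite commutative $\mathcal O$-algebra of operators on $\Lambda$. Lifting its idempotents gives a decomposition $\Lambda=\bigoplus\Lambda_{N'}$. It is compatible with $M$ and reduces to the generalized eigenspace decomposition of $V\otimes V'$. By Nakayama's lemma, $\Lambda_N\subset M$.

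We have $\Delta(h_{i,t})\equiv h_{i,t}\otimes1+1\otimes h_{i,t}$ modulo terms that raise the weight of the second factor [Da, Proposition 7.1]. Hence $V_n\otimes\xi'\subset\Lambda_N$. So $B(\zeta)|_{V_n}$ is regular at $1$, contradicting (2). ∎

## 4. Local rules and explicit failures

From now on, an integer subscript $s$ stands for the spectral parameter $q^s$. Let $m$ be a dominant monomial in the $Y_{i,s}$. Then $\chi_m$ and the algorithm involve only these variables.

**Lemma 8.** *Let $X$ be either $\chi_m$ or the output of the algorithm, if it does not fail. Let $p=mA^{-v}$ occur in $X$.*

**(R1)** *If $e_{i,s}(p)>v_{i,s}$, then $pA_{i,s}^{-1}$ occurs in some $\varphi_i(p')$ with $p'\ge p$ and $\lambda_i(p')>0$. In particular it occurs in $X$.*

**(R2)** *If $u_{i,t}(p)<0$, then $pA_{i,s}$ occurs in $X$ for some $s\le t-r_i$.*

*If $X$ is the output of the algorithm, the following also hold.*

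**(R3)** *If $p\neq m$, then $p$ has a "parent": an $i$-dominant monomial $p'>p$ of $X$, for some $i$, such that $p$ occurs in $\varphi_i(p')$. If $p'/p$ involves $A_{i,s}$ but not $A_{i,s+2r_i}$, then $e_{i,s}(p')>0$.*

**(R4)** *If $v_{i,s}>0$ and $Y_{i,s-r_i}$ does not divide $m$, then $v_{l,t}>0$ for some $(l,t)$ such that $Y_{i,s-r_i}$ has positive exponent in $A_{l,t}^{-1}$.*

*Proof.* Put $r=r_i$. By [CP] (see [NN, §2.1]), the $i$-part of an $i$-dominant monomial $p'$ splits into strings $\{b,b+2r,\dots,f\}$ in general position. This means that if the union of two of them is a string, then one contains the other.

A term of $\varphi_i(p')$ is obtained by choosing $c\in\{b,b+2r,\dots,f+2r\}$ for each string and multiplying by $A^{-1}_{i,f+r}A^{-1}_{i,f-r}\cdots A^{-1}_{i,c+r}$. This product is empty if $c=f+2r$. The string then contributes the $i$-part
$$Y_{i,b}\cdots Y_{i,c-2r}\;Y^{-1}_{i,c+2r}\cdots Y^{-1}_{i,f+2r}.$$
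Its contribution to $e_{i,s}$ is at most $1$. It equals $1$ only if $A_{i,s}^{-1}$ is the last factor applied to this string or the next one available.

Write $p$ as a term of some $\varphi_i(p')$ with $\lambda_i(p')>0$. At most $v_{i,s}$ strings have used $A_{i,s}^{-1}$. So under the hypothesis of (R1), it is the next factor available in some string. This proves (R1). For (R2), undo the last factor in a string that contributes $Y_{i,t}^{-1}$.

A parent exists because $s(p)=\max_is_i(p)>0$. Under the hypothesis of (R3), some string of $p'$ ends at $s-r$. By general position no string begins at $s+r$. Hence $e_{i,s}(p')>0$.

For (R4), follow parents from $p$ up to a step at which $A_{i,s}^{-1}$ is applied. The parent at that step has a positive exponent of $Y_{i,s-r}$. This exponent must come from some factor $A_{l,t}^{-1}$. ∎

The next proposition extends the example of Hernandez and Leclerc to every edge of every Dynkin diagram.

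**Proposition 9.** *If $i\sim j$ and $r_i\le r_j$, the algorithm fails on $m=Y_{i,0}^2Y_{j,r_i+2r_j}$.*

*Proof.* Suppose it has an output $X$. Put $x=A_{i,r_i}^{-1}$ and $y=A_{j,r_i+r_j}^{-1}$. Then
$$e_{i,r_i}(mx^t)=2,\qquad e_{j,r_i+r_j}(mx^t)=t-1.$$
By (R1), the monomials $mx$, $mx^2$ and $mx^2y$ occur in $X$. Since $u_{i,2r_i}(mx^2y)=-1$, rule (R2) shows that $mxy$ occurs in $X$.

Along a chain of parents of $mxy$, the factor $y$ is applied to $m$ or to $mx$. Both have $e_{j,r_i+r_j}\le0$, contradicting (R3). ∎

**Proposition 10.** *In type $F_4$, with diagram $1-2\Rightarrow3-4$ and nodes $1,2$ long, the algorithm fails on $m=Y_{2,0}Y_{2,10}$.*

*Proof.* Write $i_s$ for $Y_{i,s}$. Then
$$A_{1,s}^{-1}=1_{s-2}^{-1}1_{s+2}^{-1}2_s,\qquad A_{2,s}^{-1}=2_{s-2}^{-1}2_{s+2}^{-1}1_s3_{s-1}3_{s+1},$$
$$A_{3,s}^{-1}=3_{s-1}^{-1}3_{s+1}^{-1}2_s4_s,\qquad A_{4,s}^{-1}=4_{s-1}^{-1}4_{s+1}^{-1}3_s.$$
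Suppose the algorithm has an output $X$. Starting from $m$, rule (R1) produces the following monomials of $X$ in turn.

| Index of the factor $A^{-1}$ | Resulting monomial |
|---|---|
| $(2,2)$ | $1_2\,2_4^{-1}2_{10}\,3_13_3$ |
| $(1,4)$ | $1_6^{-1}\,2_{10}\,3_13_3$ |
| $(3,4)$ | $1_6^{-1}\,2_42_{10}\,3_13_5^{-1}\,4_4$ |
| $(3,2)$ | $1_6^{-1}\,2_22_42_{10}\,3_3^{-1}3_5^{-1}\,4_24_4$ |
| $(4,5)$ | $1_6^{-1}\,2_22_42_{10}\,3_3^{-1}\,4_24_6^{-1}$ |
| $(2,4)$ | $1_41_6^{-1}\,2_42_6^{-1}2_{10}\,3_5\,4_24_6^{-1}$ |
| $(2,6)$ | $1_4\,2_6^{-1}2_8^{-1}2_{10}\,3_5^23_7\,4_24_6^{-1}$ |
| $(1,6)$ | $1_8^{-1}\,2_8^{-1}2_{10}\,3_5^23_7\,4_24_6^{-1}$ |
| $(3,8)$ | $1_8^{-1}\,2_{10}\,3_5^23_9^{-1}\,4_24_6^{-1}4_8$ |
| $(3,6)$ twice | $1_8^{-1}\,2_6^22_{10}\,3_7^{-2}3_9^{-1}\,4_24_64_8$ |
| $(2,8)$ | $p=2_6\,3_7^{-1}\,4_24_64_8$ |

By (R2), $pA_{3,s}$ occurs in $X$ for some $s\in\{2,4,6\}$. By (R4), the index $(2,4)$ requires $(3,2)$ or $(1,2)$, so $s\ne2$. Likewise $(4,5)$ requires $(3,4)$, so $s\neq4$. Thus $pA_{3,6}=mA^{-v}$ occurs in $X$, and all entries of $v$ are at most $1$.

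Follow its parents to the step where $A_{2,8}^{-1}$ is applied. By (R3) we get a monomial $p'=mA^{-v'}$ of $X$ with $v'\le v$, $v'_{2,8}=0$ and
$$0<e_{2,8}(p')=v'_{1,6}+v'_{3,6}-v'_{2,4}-1.$$
So $v'_{1,6}=1$ and $v'_{2,4}=0$. But by (R4), the index $(1,6)$ requires $(2,4)$. This is a contradiction. ∎

## 5. Monomials of degree two

### 5.1. Reduction to one fundamental module

Let $m$ have degree two, and suppose that $N=mA^{-v}<m$ is dominant. Work in a coset of $q^{\mathbb Z}$ on which $v\ne0$, rescaled to $q^{\mathbb Z}$.

The negative factors of $A_{l,s}^{-1}$ lie at the levels $s\pm r_l$, and its positive factors lie strictly between them. So at its highest level and at its lowest level, $A^{-v}$ has only negative exponents. These must be cancelled by the two factors of $m$.

Hence, unless $m$ has the form $Y_{i,a}Y_{j,aq^k}$ with $k\ge1$, the module $L(m)$ is special and the algorithm is correct. After rescaling we may assume
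$$m=Y_{i,0}Y_{j,k},\qquad k\ge1.$$
Put $z=(j,k-r_j)$. Call $v$ *low* if $v_{l,s}=0$ whenever $s+r_l\ge k$ and $(l,s)\ne z$. The argument above shows:
$$mA^{-v}<m\text{ dominant}\ \Longrightarrow\ v\text{ is low and }v_z=1.\tag{3}$$

Put $\mu(v)=\chi_{Y_{i,0}}[Y_{i,0}A^{-v}]$. The algorithm shows that every non-highest monomial of $\chi_{Y_{j,k}}$ involves $A^{-1}_{j,k+r_j}$. Hence $E(m)[mA^{-v}]=\mu(v)$ for low $v$. By (Q1) and (3), every $X\in\mathcal R$ of the form $m+(\text{monomials}<m)$ satisfies
$$X[mA^{-v}]=\mu(v)\qquad\text{if $v$ is low and }v_z=0.\tag{4}$$
For $v$ as in (3) we have $\langle v,Y_{j,k}\rangle=-1$. Lemma 7 gives
$$\chi_m[mA^{-v}]\le\max\{0,\mu(v)-1\}\qquad\text{if }mA^{-v}<m\text{ is dominant}.\tag{5}$$

In types $A$, $B$ and $C$, all coefficients of fundamental $q$-characters are at most $1$ [H2]. The same holds in type $G_2$, by the explicit formulas in [H1, §8]. There the only multiple weight is the zero weight of the $15$-dimensional module. With node $1$ long, its three monomials are $1_41_8^{-1}$, $2_12_{11}^{-1}$ and $1_21_{10}^{-1}2_3^{-1}2_9$.

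By (5), $L(m)$ is special in these types. This proves Theorem 2 in types $B$, $C$ and $G_2$.

### 5.2. The simply laced case: geometry

Now let $\mathfrak g$ be simply laced, so $z=(j,k-1)$. Define vector spaces $J_{l,s}$ by $J_{l,s}=0$ for $s\le0$, $J_{i,1}=\mathbb C$, $J_{l,1}=0$ for $l\ne i$, and
$$J_{l,s}=\ker\Big(\bigoplus_{l'\sim l}J_{l',s-1}\to J_{l,s-2}\Big)\qquad(s\ge2).$$
The *arrows* $J_{l,s}\to J_{l',s-1}$ are the projections, and the displayed map is a sum of arrows.

Thus $J$ is the graded injective module of the preprojective algebra with socle $J_{i,1}$. A *submodule* is a graded subspace stable under the arrows. Every nonzero submodule contains $J_{i,1}$. Let $\mathrm{Gr}_v$ be the variety of submodules of dimension vector $v$. We use two known facts.

**(G1)** The variety $\mathrm{Gr}_v$ is Nakajima's graded quiver variety for $L(Y_{i,0})$ ([Lu, ST, Sh]; see also [HL2, §4]). By [N1, N2] it is smooth and projective, has no odd cohomology, and has Euler characteristic $\mu(v)$. In particular $\mu(v)>0$ if and only if $\mathrm{Gr}_v\ne\emptyset$. In that case it has pure dimension
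$$D(v)=v_{i,1}+\sum_{l,s}v_{l,s}\Big(\sum_{l'\sim l}v_{l',s-1}-v_{l,s}-v_{l,s-2}\Big).$$

**(G2)** The part of $J$ in two consecutive degrees is a representation of the bipartite Dynkin quiver. By construction, it is obtained from a simple representation by reflection functors. By [BGP] it is zero or indecomposable, and $\dim J_{l,s}=c_{il}(s)$. If it is nonzero, its dimension vector is a root and its orbit is dense. Hence the arrows leaving $J_{j,s}$ have maximal rank, and their kernels are in general position.

Put $Z=J_z$ and $d=\dim Z=c_{ij}(k-1)$. Let $\varepsilon_y$ be the unit vector at the index $y$.

**Lemma 11.** *If $mA^{-v}<m$ is dominant, then the submodules $U$ generated by the line $U_z$ are dense in $\mathrm{Gr}_v$.*

*Proof.* The *top* of $U$ at $y$ is the quotient of $U_y$ by the images of the arrows of $U$ into it. A submodule is generated by $U_z$ exactly when it has no top outside $z$. This is an open condition.

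Suppose it holds nowhere on some irreducible component. Pass to a dense open subset of that component on which the dimensions of all tops are constant. Choose $y=(l,s)\ne z$ with top of dimension $t>0$ and with $s$ minimal. By (3), $s\le k-2$. Put $n=Y_{i,0}A^{-v}$.

Removing the top at $y$ defines a morphism $U\mapsto U'$ to $\mathrm{Gr}_{v-t\varepsilon_y}$. Given $U'$, the space $U_y$ lies between $U'_y$ and the space of vectors in $J_y$ that all arrows send into $U'$. Since $U$ has no top at $(l,s-2)$, the latter space has dimension
$$\delta_{y,(i,1)}+\sum_{l'\sim l}v_{l',s-1}-v_{l,s-2}=v_y+u_{l,s-1}(n).$$
So the fibres have dimension at most $t\,u_{l,s-1}(n)$. On the other hand, the formula in (G1) gives
$$D(v)-D(v-t\varepsilon_y)=t\big(t+u_{l,s-1}(n)+u_{l,s+1}(n)\big).$$
Hence $u_{l,s+1}(n)\le-t<0$. Since $s+1<k$, this contradicts the dominance of $nY_{j,k}$. ∎

Suppose $d\ge2$, which forces $k\ge4$. For a submodule $U$ put
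$$Z_U=\ker\Big(\bigoplus_{l\sim j}U_{l,k-2}\to U_{j,k-3}\Big)\subset Z.$$
If $v=\dim U$ is low and $v_z=0$, then
$$e_z(mA^{-v})=\sum_{l\sim j}v_{l,k-2}-v_{j,k-3}-1\ \le\ \dim Z_U-1.\tag{6}$$
Equality holds if $U$ is generated by the spaces $U_{l,k-2}$ with $l\sim j$.

**Lemma 12.** *Suppose $\dim Z_U\ge2$ and $\dim U_{l,k-2}\le1$ for all $l\sim j$. Then $j$ is trivalent, all three spaces $U_{l,k-2}$ are nonzero, and $\dim Z_U=2$.*

*Proof.* The source of the map defining $Z_U$ has dimension at most $3$. So it suffices to show that this map is nonzero.

Suppose it is zero. At least two of the spaces $U_{l,k-2}$ are nonzero. For one of them, the branch of the Dynkin diagram leaving $j$ through $l$ contains no trivalent node. It is a path $l=l_1,l_2,\dots$.

A nonzero vector of $U_{l_1,k-2}$ is killed by the arrow to node $j$. By the preprojective relations and induction, its image at node $l_t$ is killed by the arrow back to $l_{t-1}$. So the submodule it generates is supported on the indices $(l_t,k-1-t)$.

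This submodule contains $J_{i,1}$, so $k-1=1+\operatorname{dist}(i,j)$. But $c_{ij}(1+\operatorname{dist}(i,j))=1$, contradicting $d\ge2$. ∎

### 5.3. Proof of Theorem 2 in types $ADE$

**Suppose that (1) does not hold.** If $d\le1$, Lemma 11 shows that $\mathrm{Gr}_v$ is empty or a point whenever $mA^{-v}<m$ is dominant. By (5), $L(m)$ is special.

Otherwise $d\ge2$ and $c_{il}(k-2)\le1$ for all $l\sim j$. Lemma 12 with $U=J$ shows that $j$ is trivalent, that $d=2$, and that the three spaces $J_{l,k-2}$ are lines. Let $U^0$ be the submodule generated by these three spaces. By (G2), the kernels of the three arrows leaving $Z$ are distinct lines.

Every other line $\ell\subset Z$ generates $U^0\oplus\ell$, which has dimension vector $v^0=\dim U^0+\varepsilon_z$. The three kernels generate submodules whose dimension vectors differ from each other and from $v^0$.

By Lemma 11, if $mA^{-v}<m$ is dominant, then either $\mathrm{Gr}_v$ has at most one point, or $v=v^0$ and $\mathrm{Gr}_v\cong\mathbb P^1$. By (5), the only possible dominant monomial of $\chi_m$ besides $m$ is $N=mA^{-v^0}$. If $N$ is dominant, then $\chi_m[N]\le1$.

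By (4), the monomial $NA_z$ occurs in $\chi_m$, and $e_z(NA_z)=1$ by (6). By (R1), $N$ occurs in some $\varphi_j(p')$ with $p'>N$ and $\lambda_j(p')>0$. So if $N$ is dominant, then $\lambda_j(N)=0$. By Lemma 5, the algorithm returns $\chi_m$.

**Suppose that $d\ge2$ and that the algorithm does not fail.** We show that $c_{il}(k-2)=1$ for all $l\sim j$, so that (1) does not hold. Let $X$ be the output. By Lemma 4 and (Q2), formula (4) applies to $X$.

Let $P\subset Z$ be any plane, and let $U^P$ be the submodule generated by its images under the arrows. Then $Z_{U^P}\supset P$. By (4), (6) and (R1), the monomial $mA^{-w}$ occurs in $X$, where $w=\dim U^P+\varepsilon_z$.

Choose a minimal $v\le w$ such that $v_z=1$ and $p=mA^{-v}$ occurs in $X$. For $l\sim j$ we have $u_{l,k-1}(p)=1-v_{l,k-2}$. By (R2) and minimality, $v_{l,k-2}\le1$.

Let $p'=mA^{-v'}$ be a parent of $p$. By minimality $v'_z=0$, so $e_z(p')>0$ by (R3). By (4) and (G1), there is a submodule $U$ of dimension vector $v'$. By (6), $\dim Z_U\ge2$. Lemma 12 now shows that $j$ is trivalent, that $v'_{l,k-2}=1$ for all $l\sim j$, and that $Z_U$ is a plane.

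Let $K_l$ be the kernel of the arrow $Z\to J_{l,k-2}$. Since $v'\le w$, the plane $P$ is not contained in $K_l$. As $P$ was arbitrary, $\dim K_l\le1$. On the other hand, the plane $Z_U$ maps into the line $U_{l,k-2}$, so it meets $K_l$ nontrivially.

Thus the three kernels $K_l$ are lines lying in one plane. By (G2) they are in general position, so $d=2$. Each arrow has maximal rank and a one-dimensional kernel, so $c_{il}(k-2)=1$. ∎

### 5.4. Proof of Theorem 1

The algorithm is correct in degree at most one. By Proposition 9, it fails in degree three whenever the rank is at least two.

In types $A_n$ and $D_4$, no root has coefficients at least $2$ at two adjacent nodes. So (1) never holds, by (G2). Theorem 2 therefore excludes counterexamples of degree two in types $A_n$, $B_n$, $C_n$, $D_4$ and $G_2$.

In types $D_n$ $(n\ge5)$ and $E$, let $i$ be the trivalent node, and let $j$ be a neighbour of $i$ that is not a leaf. Then
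$$c_{ii}(3)=3-1=2,\qquad c_{ij}(4)=2+1-1=2.$$
By Theorem 2, the algorithm fails on $Y_{i,0}Y_{j,5}$. Type $F_4$ is Proposition 10. ∎

## 6. The example of Nakai and Nakanishi

We illustrate Theorem 3(b) on the original counterexample $m=Y_{1,4}Y_{2,1}Y_{3,-2}$ in type $C_3$. Nothing above depends on this section.

First, $L(m)$ is real. By the denominator formulas of [AK], the invariant $\mathfrak d$ of [KKOP] takes the values $1,1,0$ on the pairs of fundamental factors at the nodes $(1,2)$, $(1,3)$, $(2,3)$. By [KKOP], $\mathfrak d$ is subadditive, and a product of two real simple modules with $\mathfrak d\le1$ has real composition factors. Apply this to $L(Y_{1,4})\otimes L(Y_{2,1})$, and then to $L(Y_{1,4}Y_{2,1})\otimes L(Y_{3,-2})$.

The dominant monomials below $m$ are
$$n_1=mA_{1,3}^{-1}A_{2,2}^{-1}=Y_{3,-2}Y_{3,2},\qquad n_2=n_1A_{3,0}^{-1}=Y_{2,-1}Y_{2,1},\qquad n_3=n_2A_{2,0}^{-1}=Y_{1,0}Y_{3,0}.$$
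The corresponding values of $\langle v,m\rangle$ are $0,1,0$. So the test monomials are $n_1$, $\iota(n_2)$, $n_3$. Their coefficients are $1,1,1$ in $E(m)$ and $1,1,0$ in $E(n_1)$. The corrected algorithm gives
$$\chi_m=E(m)-E(n_1)-E(n_3),\qquad \dim L(m)=6\cdot14\cdot14-14\cdot14-6\cdot14=896.$$
This is the dimension predicted in [NN].

**What remains open.** The corrected algorithm assumes that $L(m)$ is real and does not test this. I do not know whether the original algorithm can stop with a wrong answer on a non-real module. Theorem 2 excludes this in degree two outside type $F_4$.
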